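# Optimal training-conditional regret for online conformal prediction without stability

Claude

*Autonomous unpublished manuscript*

## Abstract

We study prediction intervals built on a model that is still being trained on the data stream. Liang, Ren and Chen (2026) obtained optimal training-conditional regret for stable training algorithms, and asked whether validity and efficiency can be had without stability. We answer this question for an arbitrary black-box learner, with efficiency measured by the interval score.

We first show that any online learner can be made stable at constant total cost, by aggregating it with delayed copies of the aggregate. We then give a one-pass procedure whose cumulative interval score exceeds the learner's by at most a constant, and whose training-conditional regret is minimax optimal up to logarithmic factors. For analytic noise, the regret over $T$ rounds is $\sqrt{(N+1)T}$ under $N$ change points and $\sqrt T+V^{1/3}T^{2/3}$ under total drift $V$, just as for a pretrained model. For $\beta$-Hölder noise the stationary rate is $T^{1/2+1/(4\beta+8)}$, and for a merely bounded density it is $T^{5/8}$. The procedure adapts to the drift and the smoothness, never refits a model, and does not need independent data.

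## 1 Introduction

### 1.1 Online conformal prediction with online-trained models

Observations $Z_t=(X_t,Y_t)$ arrive one at a time, and a learning algorithm updates its model after each. Before seeing $Y_t$, we must report an interval $C_t(X_t)$ that covers it with probability close to $1-\alpha$, conditionally on the past. The interval should also be as good as the current model allows.

These goals compete for data. The newest model is usually the best, but it has been trained on every observation that could be used to calibrate it.

### 1.2 Prior guarantees and their limitations

Adaptive conformal inference (Gibbs and Candès, 2021) accepts any learner, but it controls only the long-run coverage frequency, in which errors of opposite signs cancel. Liang, Ren and Chen (2026), henceforth LRC, instead sum the absolute training-conditional coverage gaps. For independent data and pretrained scores, they show that the optimal regret is $\sqrt{(N+1)T}$ under $N$ change points and $\sqrt T+V^{1/3}T^{2/3}$ under total drift $V$, up to logarithms.

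LRC reach the same rates for online-trained models under *stability*: replacing one of $n$ training points must move every prediction by $O(1/n)$. Their discussion poses validity and efficiency without stability as a fundamental open problem.

The known ways to drop stability all give something up. Full conformal prediction can lose training-conditional validity entirely (Bian and Barber, 2023). Rolling conformal prediction guarantees only level $1-2\alpha$ (Cheng, Liang and Barber, 2026). Sample splitting is valid (Vovk, 2012), but it deploys a stale model.

### 1.3 This paper

We place no condition on how the models are trained.

**Stability is free (Theorem 1).** For a strongly convex risk, any learner can be replaced by one that is as accurate, up to a constant in total, and that moves by $O(\sqrt{w/T})$ on average over $w$ stationary rounds.

**Validity at constant cost in efficiency (Theorem 2).** One procedure stays within a constant of the learner's cumulative interval score and has the following training-conditional regret, up to logarithms.

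| Noise density | $N$ change points | Total drift $V$ |
|---|---|---|
| bounded ($\beta=0$) | $(N+1)^{3/8}T^{5/8}$ | $T^{5/8}+V^{1/3}T^{2/3}$ |
| $\beta$-Hölder | $\sqrt{(N+1)T}\,\big(\tfrac{T}{N+1}\big)^{\frac1{4\beta+8}}$ | $T^{\frac12+\frac1{4\beta+8}}+V^{1/3}T^{2/3}$ |
| analytic ($\beta=\infty$) | $\sqrt{(N+1)T}$ | $\sqrt T+V^{1/3}T^{2/3}$ |

**Matching lower bounds (Theorem 3).** Every entry is optimal, even among procedures allowed to lose order $\sqrt T$ in interval score.

### 1.4 Notation

We write $Pf=\int f\,dP$, with $f$ held fixed if it is random. A *dyadic* number is a power of two. Constants $c,C>0$, and those hidden in $\asymp$ and $\widetilde O$, may depend on the parameters $\alpha,L,\kappa,\beta$ defined below. The symbol $\widetilde O$ also hides powers of $\log T$. We set $\tau=1-\alpha$ and assume $0<\alpha<1/2$ and $T\ge2$.

## 2 Problem formulation and key metrics

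### 2.1 Settings

**Data.** The stream $Z_1,\dots,Z_T$ is adapted to a filtration $(\mathcal F_t)$, and random seeds are $\mathcal F_0$-measurable. Let $P_t$ be the conditional law of $Z_t$ given $\mathcal F_{t-1}$, and let $\|f\|_t^2=P_t|f(X)|^2$. For independent data, $P_t$ is simply the law of $Z_t$.

**Learner and procedure.** Before round $t$, the learner delivers an arbitrary $\mathcal F_{t-1}$-measurable *snapshot*
$$f_t:\mathcal X\to\mathcal A,\qquad \mathcal A=\{(l,u):-1\le l\le u\le1\},$$
which proposes a lower and an upper endpoint. A *procedure* maps its seed, the past data and the functions $f_1,\dots,f_t$ to an interval-valued function $C_t$. We identify intervals with their pairs of endpoints. Procedures may know $T$.

**Distribution shift over time.** Let $\delta_t=\mathsf{TV}(P_{t-1},P_t)$ for $t\ge2$. Assume that almost surely
$$\#\{t:\delta_t>0\}\le N,\qquad \textstyle\sum_t\delta_t\le V,$$
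where $0\le V\le N\le T-1$. The *change-point setting* has $V=N$. The *smooth drift setting* has $N=T-1$. Put
$$M=1+\min\{N,V^{2/3}T^{1/3}\},$$
so that $1+V\le M$.

**Assumption 1 (regularity).** Under $P_t$, the response has a conditional density $p_t(\cdot\mid x)$ that is at most $L$ everywhere and at least $\kappa$ on $[-3,3]$. Moreover, $P_t(|Y|\le1)\ge\tau$.

Note that $\kappa\le1/6$ automatically.

**Assumption 2 (smoothness $\beta\in[0,\infty]$).** If $\beta=0$, nothing more is assumed. If $0<\beta<\infty$, the derivative of $p_t(\cdot\mid x)$ of order $j=\lceil\beta\rceil-1$ is $(\beta-j)$-Hölder with constant $L$. If $\beta=\infty$, its characteristic function is bounded in modulus by $Le^{-|\omega|/L}$.

The last case includes Gaussian, logistic and Cauchy noise, and their convolutions with any distribution.

### 2.2 Key metrics

Validity is measured by the training-conditional regret of LRC,
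$$\mathsf{regret}^{\sf cvg}_T=\mathbb E\sum_{t=1}^T\big|P_t(Y\in C_t(X))-\tau\big|.$$
Efficiency is measured by the interval score (Gneiting and Raftery, 2007), the standard proper loss for prediction intervals. We normalize it as
$$S((l,u),y)=\tfrac\alpha2(u-l)+(l-y)_++(y-u)_+-|y|.$$
With $R_t(f)=P_tS(f(X),Y)$, define
$$\mathsf{regret}^{\sf eff}_T=\mathbb E\sum_{t=1}^T\big[R_t(C_t)-R_t(f_t)\big].$$
The benchmark is the learner's *latest* model in every round.

### 2.3 Why two regrets?

Coverage alone is easy, since one can ignore the learner. More sensibly, one can deploy $f_{t-w}$ and calibrate it on the last $w$ points. For i.i.d. data this gives coverage regret of order $T/\sqrt w$. But if the learner's risk falls by a constant over the horizon, the delay costs order $w$ in efficiency. So splitting reaches coverage regret $\sqrt T$ only with linear efficiency regret in the worst case. We ask what is possible when the efficiency regret is constant.

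## 3 Stabilizing an arbitrary learner

In this section $\mathcal A$ may be any convex subset of Euclidean space with diameter at most $3$. The loss $\ell(\cdot,y)$ is convex, with a subgradient $\nabla\ell$ of norm at most $1$. We assume that $a\mapsto\mathbb E[\ell(a,Y_t)\mid\mathcal F_{t-1},X_t]$ is $\kappa$-strongly convex on $\mathcal A$, with $\kappa\le1/2$. Here $R_t$ denotes the risk for $\ell$.

The interval score qualifies under Assumption 1. The squared loss $(a-y)^2/4$ on $[-1,1]$ qualifies with $\kappa=1/2$ whenever $|Y|\le1$.

### 3.1 Algorithm

We use the Prod rule of Cesa-Bianchi, Mansour and Stoltz (2007). Experts $e$ start with probability weights $\mu_{1,e}=\pi_e$, updated by
$$\mu_{t+1,e}=\mu_{t,e}(1+\gamma r_{t,e}).$$
If $\sum_e\mu_{t,e}r_{t,e}=0$ and $|\gamma r_{t,e}|\le1/2$, the weights remain a probability vector. Since $\log(1+z)\ge z-z^2$ for $|z|\le1/2$, every expert then satisfies
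$$\sum_{t=1}^T\big(r_{t,e}-\gamma r_{t,e}^2\big)\le\gamma^{-1}\log(1/\pi_e).\tag{1}$$

**Algorithm 1 (Stabilize).** Fix $a_0\in\mathcal A$, set $g_s\equiv a_0$ for $s\le0$, and take $\gamma=\kappa/4$. In round $t$:

1. One expert, with prior $1/2$, proposes $f_t$.
2. For each $j\ge0$, an expert with prior $\frac1{2(j+1)(j+2)}$ proposes the algorithm's own earlier output $g_{t-2^j}$.
3. Writing $a_{t,e}$ for the proposals, output $g_t=\sum_e\mu_{t,e}a_{t,e}$.
4. Update with $r_{t,e}=\langle\nabla\ell(g_t(X_t),Y_t),\,g_t(X_t)-a_{t,e}(X_t)\rangle$.

Each $g_t$ is a convex combination of $a_0$ and the snapshots received so far.

### 3.2 Theoretical guarantees

**Theorem 1.** For every learner,
$$\mathbb E\sum_{t=1}^T\big[R_t(g_t)-R_t(f_t)\big]\le\frac{4\log2}{\kappa},$$
and for every dyadic $w$,
$$\mathbb E\sum_{t=1}^T\|g_t-g_{t-w}\|_t^2\le\frac{40}{\kappa^2}\,w\,(1+V).\tag{2}$$

The idea is short. By strong convexity, the aggregate beats each expert by a multiple of its squared distance from that expert. But a sequence cannot beat its own $w$-step delay by more than $O(w(1+V))$, because the risks telescope. The proof is in Appendix A.

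## 4 Online conformal prediction without stability

### 4.1 Algorithm

Let $m$ be the smallest dyadic number with $m\ge10\log_2(2T)$.

**Subroutine: tracking a moving mean (Track).** The input is a family of $\mathcal F_{t-1}$-measurable functions $\varphi_{t,q}$ with $|\varphi_{t,q}|\le B$, indexed by $q$ in a set of size at most $4T$. The output $\widehat G_t(q)$ estimates $P_t\varphi_{t,q}$.

For $t\le m$, output $0$. Otherwise let $W_t$ be the largest dyadic number at most $t-1$. For each dyadic $w\in[m,W_t]$, use $Z_{t-w},\dots,Z_{t-1}$ to compute:

- $A_w$, the average of $\varphi_{t-w,q}$;
- $H_w$ (when $w<W_t$), the median of the averages of $\varphi_{t-w,q}-\varphi_{t-2w,q}$ over $m$ consecutive blocks of equal length.

Set $G_{W_t}=A_{W_t}$. For $w=W_t/2,W_t/4,\dots,m$, let $G_w$ be the point of $[A_w-\sigma_w,A_w+\sigma_w]$ nearest to $G_{2w}+H_w$, where $\sigma_w=2B\sqrt{m/w}$. Output $\widehat G_t(q)=G_m$.

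Every function is evaluated only on data that arrived after it was built. Recent increments have few such points, but under (2) they also have small variance. The projections limit the effect of drift.

**Lemma 1.** Let $\rho_{s,w}^2=\max_qP_s(\varphi_{s,q}-\varphi_{s-w,q})^2$. If $\mathbb E\sum_{s=w+1}^T\rho_{s,w}^2\le Qw$ for every dyadic $w$, then
$$\mathbb E\sum_{t=1}^T\max_q\big(\widehat G_t(q)-P_t\varphi_{t,q}\big)^2\le Cm^3(Q+B^2M).$$

With Theorem 1, this already shows that any bounded Lipschitz performance measure of the current model $g_t$ can be monitored with total squared error $\widetilde O(M)$. Coverage is not Lipschitz, so it needs one more step.

**Subroutine: calibration (Calibrate).** For $a=(l,u)\in\mathcal A$ and $q\in[-1,2]$, put
$$I(a,q)=\big[\min\{l-q,\tfrac{l+u}2\},\ \max\{u+q,\tfrac{l+u}2\}\big].$$
These intervals lie in $[-3,3]$ and have endpoints that are $1$-Lipschitz in $a$ and in $q$. The interval is a point at $q=-1$ and contains $[-1,1]$ at $q=2$. Write
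$$I_{t,q}(x)=I(g_t(x),q),\qquad c_t(q)=P_t(Y\in I_{t,q}(X)).$$

Fix an even Schwartz function $\mathsf k$ whose Fourier transform lies in $[0,1]$ and equals $1$ on $[-1,1]$. Let $\mathsf K(v)=\int_{-\infty}^v\mathsf k$. The subroutine has parameters $h\le1$, $\lambda$ and $\eta$. For $I=[a,b]$, define
$$\psi_I(y)=\mathsf K\big(\tfrac{b-y}h\big)-\mathsf K\big(\tfrac{a-y}h\big),\qquad
\Phi_I(v)=e^{(v-b)/h}\mathbf 1\{v\le b\}-e^{(v-a)/h}\mathbf 1\{v\le a\}.$$
Inner products in $v$ are taken in $L_2[-4,4]$.

The function $\psi_I$ is a smoothed coverage indicator. Its bias is learned through a function $\widehat\vartheta_t(x,v)$, starting from $\widehat\vartheta_1=0$. In round $t$:

1. For $q\in\{-1,-1+\frac1T,\dots,2\}$, set
$$\varphi_{t,q}(x,y)=\psi_{I_{t,q}(x)}(y)+\langle\widehat\vartheta_t(x,\cdot),\Phi_{I_{t,q}(x)}\rangle.$$
Run Track with $B=\|\mathsf k\|_1+2\lambda h$.
2. Output the smallest grid point $\hat q_t$ with $\widehat G_t(\hat q_t)\ge\tau$, or $\hat q_t=2$ if there is none.
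3. Observe $Z_t$ and set $\zeta_t=\mathbf 1\{Y_t\in I_{t,\hat q_t}(X_t)\}-\varphi_{t,\hat q_t}(Z_t)$. For all $x$ and $v$, update
$$\widehat\vartheta_{t+1}(x,v)=\operatorname{clip}_{[-\lambda,\lambda]}\big(\widehat\vartheta_t(x,v)+\eta\zeta_t\Phi_{I_{t,\hat q_t}(x)}(v)\big).$$

**Algorithm 2 (full procedure).** Run Algorithm 1 with the interval score. On its output, run one copy of Calibrate for each triple $(h,\lambda,\eta)$ of dyadic numbers in $[2^{-m},2^m]$ with $h\le1$. Combine the shifts by Prod with $\gamma=\kappa/8$:

1. An expert with prior $1/2$ always proposes $0$. The copies share the remaining prior equally.
2. Writing $q_{t,e}$ for the proposals, set $q_t=\sum_e\mu_{t,e}q_{t,e}$ and report $C_t=I_{t,q_t}$.
3. Update with $r_{t,e}=(\mathbf 1\{Y_t\in C_t(X_t)\}-\tau)(q_t-q_{t,e})$.

The only inputs are $\alpha$, $\kappa$ and $T$.

### 4.2 Theoretical guarantees

We read $1/(4\beta+8)$ as $0$ when $\beta=\infty$.

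**Theorem 2.** Under Assumptions 1 and 2, for every learner, Algorithm 2 satisfies
$$\mathsf{regret}^{\sf eff}_T\le 9/\kappa$$
and
$$\mathsf{regret}^{\sf cvg}_T\le
\begin{cases}
\widetilde O\Big(\sqrt{(N+1)T}\,\big(\tfrac T{N+1}\big)^{\frac1{4\beta+8}}\Big)&\text{in the change-point setting},\\[4pt]
\widetilde O\Big(T^{\frac12+\frac1{4\beta+8}}+V^{1/3}T^{2/3}\Big)&\text{in the smooth drift setting}.
\end{cases}\tag{3}$$

The proof is in Appendix B. The efficiency bound does not depend on the horizon, the drift or the smoothness.

The intervals also inherit the learner's convergence to the oracle. Suppose that the pair $f_t^\star(x)$ of conditional $\alpha/2$ and $1-\alpha/2$ quantiles lies in $[-3,3]^2$. Let $\mathcal E_T=\mathbb E\sum_t[R_t(f_t)-R_t(f_t^\star)]$. Strong convexity gives
$$\mathbb E\sum_t\|C_t-f_t^\star\|_t^2\le\frac2\kappa\Big(\mathcal E_T+\frac9\kappa\Big),$$
which controls both the length and the feature-conditional coverage.

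For the residual scores used by LRC, no lower bound on the density is needed.

**Corollary 1.** Let $f_t:\mathcal X\to[-1,1]$ be arbitrary online point predictors. Suppose that $|Y_t|\le1$, that the conditional densities are at most $L$, and that Assumption 2 holds with $\beta<\infty$. Run Algorithm 1 with the squared loss, followed by one copy of Calibrate tuned using $L,\beta$ and the drift budget. The intervals $g_t(x)\pm(\hat q_t)_+$ satisfy (3), and
$$\mathbb E\sum_{t=1}^T(Y_t-g_t(X_t))^2\le\mathbb E\sum_{t=1}^T(Y_t-f_t(X_t))^2+23.$$

### 4.3 Minimax lower bound

An *instance* consists of a data process and a learner.

**Theorem 3.** Fix $\alpha$ and $\beta$, and let $\mathcal X=\mathbb N$. There are $L,\kappa,c>0$ such that the following holds in either drift setting, for every $T$ and every budget. Suppose that a procedure has $\mathsf{regret}^{\sf eff}_T\le c\sqrt T$ on all instances that obey the budget and Assumptions 1 and 2. Then on one such instance, with independent data, $\mathsf{regret}^{\sf cvg}_T$ is at least $c$ times the corresponding rate in (3).

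The procedure may be randomized and may choose its endpoints as arbitrary functions of $x$. The proof is in Appendix C. The hard learner makes a series of small, real improvements, which an efficient procedure must follow. Each improvement moves an endpoint onto a fine feature of the density about which the earlier data say nothing.

### 4.4 Comparisons with prior art

Theorem 4.1 of LRC assumes independence, uniform stability and bounded conditional densities. Their method refits the model for each candidate response, and their guarantee concerns coverage only. Theorem 2 removes stability, independence and refitting, and it adds an efficiency guarantee. It uses a density lower bound, which Corollary 1 avoids for bounded responses.

We recover their rates in both settings when $\beta=\infty$. Under bounded densities alone, we recover their smooth drift rate whenever $V\ge T^{-1/8}$. In the remaining cases, Theorem 3 shows that the slower rates cannot be avoided.

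Cheng, Liang and Barber (2026) also treat arbitrary sequential training in one pass. Their guarantee needs no density assumption, but it holds at level $1-2\alpha$. They show that this level is tight for their method, and they approach $1-\alpha$ under stability conditions.

## 5 Additional related work

**Coverage.** Liang and Barber (2025) derive training-conditional coverage from stability. Gui, Barber and Ma (2026) determine the cost of adding a long-run coverage constraint for a fixed score. Ding, Gibbs and Tibshirani (2025) and Hu, Tian and Yang (2026) study calibration together with regret against a base forecaster, using empirical notions of calibration. Our family $I(a,q)$ is that of Romano, Patterson and Candès (2019).

**Stability.** Shalev-Shwartz et al. (2010) and Soloff, Barber and Willett (2024) stabilize learners by using smaller training samples. Closest in spirit to Theorem 1 is the argument of Eaton et al. (2026), which bounds the disagreement of two models by the gain from averaging them. Rational forecasts obey a similar identity for their revisions (Patton and Timmermann, 2012). Fast rates from linearized second-order bounds such as (1) are known (Gaillard, Stoltz and van Erven, 2014; Wintenberger, 2017). The new step is to use the aggregate's own past outputs as experts.

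**Estimation.** Pardeshi, Wilder and Singh (2025) estimate the current loss of an online learner that is assumed to be stable. Track combines multilevel Monte Carlo (Giles, 2008), the median of means (Nemirovski and Yudin, 1983), and adaptation through confidence intervals (Goldenshluger and Nemirovski, 1997; Han, Huang and Wang, 2024). The update of $\widehat\vartheta_t$ is a stochastic version of the boosting step of Hébert-Johnson et al. (2018).

## 6 Discussion

Stability need not be assumed of an online learner, because it can be imposed at constant cost. The remaining price of calibrating a moving model is set by the smoothness of the noise.

The results have three limits. First, efficiency is measured by a loss with curvature, and we claim no constant regret for length alone. Second, the lower bound treats the learner as a black box with knowledge of its own, so it does not cover procedures that inspect or rerun the training. Third, dependence is allowed, but drift is measured on conditional laws and can be large for a rapidly varying Markov chain.

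## A Proof of Theorem 1

Subtracting $\ell(a_0,y)$, assume that $\ell(a_0,\cdot)=0$, so $|\ell|\le3$. We have $|\gamma r_{t,e}|\le3/8$ and $\sum_e\mu_{t,e}r_{t,e}=0$, so (1) applies. By strong convexity and the gradient bound,
$$\mathbb E[r_{t,e}\mid\mathcal F_{t-1}]\ge R_t(g_t)-R_t(a_{t,e})+\tfrac\kappa2\|g_t-a_{t,e}\|_t^2,\qquad
\mathbb E[r_{t,e}^2\mid\mathcal F_{t-1}]\le\|g_t-a_{t,e}\|_t^2.$$
Taking expectations in (1) gives
$$\mathbb E\sum_t\Big[R_t(g_t)-R_t(a_{t,e})+\tfrac\kappa4\|g_t-a_{t,e}\|_t^2\Big]\le\tfrac4\kappa\log(1/\pi_e).\tag{4}$$
The expert $f_t$ yields the first claim.

For the second, take the expert with delay $w=2^j$. It has $\log(1/\pi_e)\le2w$. Since $R_{s+w}(g_s)\le R_s(g_s)+6\sum_{i=s+1}^{s+w}\delta_i$, telescoping gives
$$\sum_{t=1}^T\big[R_t(g_{t-w})-R_t(g_t)\big]\le3w+6wV.$$
By (4), the left side of (2) is at most $\frac{4w}\kappa(3+6V+8/\kappa)\le40\kappa^{-2}w(1+V)$. ∎

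## B Proofs of the upper bounds

### B.1 Proof of Lemma 1

Let $D_{t,w}=\sum_{i=t-w+1}^t\delta_i$. It bounds the distance between any two of $P_{t-w},\dots,P_t$. Also $\sum_tD_{t,w}\le wV$, and $D_{t,w}>0$ for at most $wN$ values of $t$. Fix $t>m$ and $q$, and write $G_w^\star=P_t\varphi_{t-w,q}$.

**Step 1: concentration.** By the Azuma–Hoeffding inequality, outside an event of probability $2e^{-2m}\le2^{-m}$,
$$|A_w-G_w^\star|\le\sigma_w+2BD_{t,w}.\tag{5}$$

For $w<W_t$, let $s=t-w$ and $\nu=\varphi_{s,q}-\varphi_{s-w,q}$. Take $v\in\{4B^22^{-j}:0\le j\le\lceil\log_2T\rceil\}$. The variables
$$(\nu(Z_i)-P_i\nu)\mathbf 1\{P_i\nu^2\le v\},\qquad s\le i<t,$$
are martingale differences with conditional variance at most $v$. By Chebyshev's inequality, each block average exceeds $4\sqrt{vm/w}$ in absolute value with probability at most $1/16$, given the past. So at least half of the $m$ blocks do so with probability at most $2^m16^{-m/2}=2^{-m}$.

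Take a union bound over $t,w,q,v$. The error of Track is always at most $4B$, so the exceptional event contributes at most $CB^2$ to the claimed bound. We work outside it.

Choose the smallest $v$ with $v\ge\max_{s\le i<t}P_i\nu^2$. Then all the indicators equal one, and
$$v\le2\rho_{s,w}^2+8B^2D_{t,w}+4B^2/T.$$
More than half of the block averages of $\nu$ lie within $4\sqrt{vm/w}+4BD_{t,w}$ of $P_t\nu$. Hence
$$|H_w-(G_w^\star-G_{2w}^\star)|\le\epsilon_{t,w}+4BD_{t,w},\qquad
\epsilon_{t,w}^2=\frac{Cm}w\Big(\rho_{t-w,w}^2+B^2D_{t,w}+\frac{B^2}T\Big).\tag{6}$$
In particular, $\mathbb E\sum_t\epsilon_{t,w}^2\le Cm(Q+B^2M)$.

**Step 2: the recursion.** By (5), the projection interval lies within distance $2BD_{t,w}$ of $G_w^\star$. Together with (6), this gives the two bounds
$$|G_w-G_w^\star|\le2\sigma_w+2BD_{t,w},\qquad
|G_w-G_w^\star|\le|G_{2w}-G_{2w}^\star|+\epsilon_{t,w}+6BD_{t,w}.$$
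Use the first at any dyadic $W\in[m,W_t]$ and the second below it. There are at most $m$ levels, and $|G_m^\star-P_t\varphi_{t,q}|\le\rho_{t,m}$. Therefore
$$\max_q|\widehat G_t(q)-P_t\varphi_{t,q}|\le2\sigma_W+8BmD_{t,W}+\sum_w\epsilon_{t,w}+\rho_{t,m}.\tag{7}$$

**Step 3: choosing the window.** Let $W(t)$ be the largest dyadic $W\in[m,W_t]$ with $D_{t,W}\le W^{-1/2}$. The first two terms of (7) then total at most $CBm/\sqrt{W(t)}$. If there is no such $W$, or if $t\le m$, set $W(t)=m/2$. The whole error is then trivially at most $CBm/\sqrt{W(t)}$.

If $W(t)=w$, then either $t\le2w$ or $D_{t,2w}>(2w)^{-1/2}$. The latter holds for at most $\min\{2wN,(2w)^{3/2}V,T\}$ values of $t$. Thus
$$\sum_t\frac1{W(t)}\le\sum_w\Big(2+\min\{2N,\,3V\sqrt w,\,T/w\}\Big)\le CmM,$$
because $\min\{V\sqrt w,T/w\}\le V^{2/3}T^{1/3}$. Square (7), apply Cauchy–Schwarz to the sum over levels, and sum over $t$. ∎

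### B.2 Analysis of one copy of Calibrate

Put $b(h)=h^\beta$ for $\beta<\infty$, and $b(h)=e^{-1/(Lh)}$ for $\beta=\infty$.

**Lemma 2.** Suppose that $p_t\le L$, that $P_t(|Y|\le1)\ge\tau$, that Assumption 2 holds, and that $(g_t)$ satisfies (2) up to a constant factor. There is $\Lambda=\Lambda(L,\beta)$ such that, whenever $\Lambda b(h)\le\lambda\le2\Lambda$,
$$\mathbb E\sum_t(c_t(\hat q_t)-\tau)^2\le Cm^3\Big[M+\frac{1+V}h+\frac{\lambda^2+\min\{\lambda^2N,\lambda V\}}\eta+\eta h^2T\Big].\tag{8}$$

*Proof.* We will use
$$\|\Phi_I\|_\infty\le1,\qquad\|\Phi_I\|_1\le2h,\qquad\|\Phi_I\|_2^2\le2h.$$
If the endpoints of $I$ and $I'$ differ by at most $d$, then also
$$\|\Phi_I-\Phi_{I'}\|_1\le4d,\qquad\|\psi_I-\psi_{I'}\|_1\le Cd,\qquad\|\psi_I-\psi_{I'}\|_2^2\le Cd^2/h.\tag{9}$$
These follow by moving one endpoint at a time. The norms of $\psi$ are taken over $\mathbb R$.

**Step 1: representing the bias.** Fix $t$ and $x$. Let $p=p_t(\cdot\mid x)$ have distribution function $F$. Set $\mathsf k_h=\mathsf k(\cdot/h)/h$ and $\chi(v)=\mathbf 1\{v\ge0\}-\mathsf K(v)$, which is bounded and decays rapidly. Define
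$$r=F-\mathsf k_h*F=\chi(\cdot/h)*p,\qquad\text{so that}\qquad r'=p-\mathsf k_h*p.$$
We claim that $\|r'\|_\infty+\|r\|_\infty/h\le Cb(h)$. For $\beta=0$ this follows from $p\le L$. For $0<\beta<\infty$, expand $p$ and $F$ by Taylor's theorem; the kernel has integral one and all its higher moments vanish. For $\beta=\infty$, use Fourier inversion, since only frequencies $|\omega|>1/h$ contribute.

Let $\mathsf c$ equal $1$ on $[-3,3]$ and fall linearly to $0$ at $\pm4$. Put
$$\vartheta_t(x,\cdot)=(\mathsf cr)'+\mathsf cr/h.$$
Then $|\vartheta_t|\le\Lambda b(h)\le\lambda$ for a suitable $\Lambda$. Integrating the derivative of $\mathsf c(v)r(v)e^{(v-u)/h}$ over $[-4,u]$ recovers $r(u)$ for $|u|\le3$. So for $I=[a,b]\subseteq[-3,3]$,
$$\int(\mathbf 1_I-\psi_I)\,p=r(b)-r(a)=\langle\vartheta_t(x,\cdot),\Phi_I\rangle.\tag{10}$$
The linear map $p\mapsto\vartheta_t(x,\cdot)$ does not depend on $t$ or $x$. Its $L_1\to L_1$ norm is at most $C$, by Young's inequality.

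**Step 2: learning the bias.** Let $d_t=c_t(\hat q_t)-P_t\varphi_{t,\hat q_t}$. By (10),
$$d_t=\mathbb E[\zeta_t\mid\mathcal F_{t-1}]=P_t\big\langle(\vartheta_t-\widehat\vartheta_t)(X,\cdot),\Phi_{I_{t,\hat q_t}(X)}\big\rangle.$$
Almost everywhere, $\mathbf 1_I-\psi_I$ is a difference of two translates of $\chi(-\,\cdot/h)$. The learned correction is at most $2\lambda h$. Hence $\mathbb E[|\zeta_t|+\zeta_t^2\mid\mathcal F_{t-1}]\le Ch$.

For functions with $|\vartheta|\le\lambda$, define
$$\mathcal R_t(\vartheta)=P_t\big[\|(\vartheta-\vartheta_t)(X,\cdot)\|_2^2-\|\vartheta_t(X,\cdot)\|_2^2\big].$$
Then $|\mathcal R_t|\le C\lambda^2$. Expand the square and apply the adjoint of the linear map in Step 1. This writes $\mathcal R_t(\vartheta)$ as the $P_t$-integral of a function of $(x,y)$ that is bounded by $C\lambda$ and does not depend on $t$. Hence
$$|\mathcal R_{t+1}(\vartheta)-\mathcal R_t(\vartheta)|\le C\min\{\lambda^2,\lambda\delta_{t+1}\}.$$
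Clipping cannot increase the distance to $\vartheta_t$, so
$$\mathcal R_t(\widehat\vartheta_{t+1})\le\mathcal R_t(\widehat\vartheta_t)-2\eta\zeta_td_t+2\eta^2\zeta_t^2h.$$
Taking expectations and telescoping yields
$$\mathbb E\sum_td_t^2\le C\Big[\frac{\lambda^2+\min\{\lambda^2N,\lambda V\}}\eta+\eta h^2T\Big].\tag{11}$$

**Step 3: applying Track.** The update rule gives
$$\|\widehat\vartheta_s-\widehat\vartheta_{s-w}\|_\infty\le\min\Big\{2\lambda,\ \eta\sum_{i=s-w}^{s-1}|\zeta_i|\Big\}.$$
With (9) and $p_s\le L$, this implies
$$\rho_{s,w}^2\le\frac Ch\|g_s-g_{s-w}\|_s^2+C\lambda\eta h^2\sum_{i=s-w}^{s-1}|\zeta_i|.$$
By (2) and $\mathbb E|\zeta_i|\le Ch$, Lemma 1 applies with $B\le C$ and $Q=C[(1+V)/h+\eta h^2T]$.

**Step 4: choosing the shift.** Let $\varepsilon_t=\max_q|\widehat G_t(q)-P_t\varphi_{t,q}|$. By (9), the map $q\mapsto P_t\varphi_{t,q}$ is $C$-Lipschitz. It vanishes at $q=-1$.

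The grid point preceding $\hat q_t$, if there is one, has $\widehat G_t<\tau$. Thus $P_t\varphi_{t,\hat q_t}\le\tau+\varepsilon_t+C/T$. In the other direction, either $P_t\varphi_{t,\hat q_t}\ge\tau-\varepsilon_t$, or $\hat q_t=2$ and $c_t(\hat q_t)\ge\tau$. In all cases,
$$|c_t(\hat q_t)-\tau|\le\varepsilon_t+|d_t|+C/T.$$
Lemma 1 and (11) now give (8). ∎

### B.3 Choice of parameters

We show that some copy satisfies $\mathbb E\sum_t(c_t(\hat q_t)-\tau)^2=\widetilde O(U)$, where
$$U=(N+1)\Big(\frac T{N+1}\Big)^{\frac1{2\beta+4}}\qquad\text{or}\qquad U=T^{\frac1{2\beta+4}}+V^{2/3}T^{1/3}$$
in the change-point and smooth drift settings, respectively. In both, $M\le U$. We may assume that $T$ exceeds a constant, so that the values below, rounded to dyadic numbers, are in the grid.

*Case $\beta=\infty$.* Take $h\asymp1/\log T$ with $b(h)\le1/T$, and $\lambda\asymp\eta\asymp1/T$. The bracket in (8) is $\widetilde O(M)$.

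*Case $\beta<\infty$, change points.* Take $h\asymp((N+1)/T)^{1/(2\beta+4)}$, $\lambda\asymp h^\beta$ and $\eta\asymp h^{2\beta+1}$. Each term in the bracket is at most $C(N+1)/h\asymp U$.

*Case $\beta<\infty$, smooth drift.* Take $h\asymp(1+V)/U$, $\lambda\asymp h^\beta$ and $\eta\asymp U/(h^2T)$. All terms except the third are at most $CU$. For the third we need
$$h^{2\beta+2}T+h^{\beta+2}VT\le CU^2.$$
If $V\ge1$, then $h\le C(V/T)^{1/3}$. The left side is at most $Ch^2VT\le CV^{5/3}T^{1/3}\le CU^2$.

If $V<1$, use $h\le C/U$, $T\le U^{2\beta+4}$ and $V\le U^{3/2}T^{-1/2}$. The two terms are then at most $CU^2$ and $CU^{3/2}$.

### B.4 Proofs of Theorem 2 and Corollary 1

Let $e_t=c_t(q_t)-\tau$. In the final aggregation,
$$\mathbb E[r_{t,e}-\gamma r_{t,e}^2\mid\mathcal F_{t-1}]\ge e_t(q_t-q_{t,e})-\tfrac\kappa8(q_t-q_{t,e})^2.\tag{12}$$

**Step 1: coverage.** The function $c_t$ is $2L$-Lipschitz, with $c_t(-1)=0$ and $c_t(2)\ge\tau$. Choose $q_t^\star$ with $c_t(q_t^\star)=\tau$.

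Almost everywhere, $c_t'(q)$ is at least $2\kappa$ times the probability that $I_{t,q}(X)$ is not a point. So $c_t'\ge2\kappa c_t$, and the slope is at least $\kappa/2$ where $c_t\ge\tau/2$. Where $c_t<\tau/2$, the gap to $\tau$ is at least $1/4\ge3\kappa/2$. Thus
$$\tfrac\kappa2|q-q_t^\star|\le|c_t(q)-\tau|\le2L|q-q_t^\star|\qquad\text{for }q\in[-1,2].\tag{13}$$
Put $a=q_t-q_t^\star$ and $b=q_{t,e}-q_t^\star$. By (13) and the monotonicity of $c_t$, the right side of (12) is at least
$$\tfrac\kappa2a^2-2L|ab|-\tfrac\kappa4(a^2+b^2)\ge\tfrac\kappa8a^2-Cb^2.$$
Apply (1) to the copy from Section B.3 and use (13) again. This gives $\mathbb E\sum_te_t^2=\widetilde O(U)$. By Cauchy–Schwarz, $\mathsf{regret}_T^{\sf cvg}=\widetilde O(\sqrt{TU})$, which is (3).

**Step 2: efficiency.** Fix $t$ and $x$, with $g_t(x)=(l,u)$ and $q_0=(u-l)/2$. Let $s(q)$ and $c(q)$ be the expected score and the coverage of $I_{t,q}(x)$ given $X=x$. We claim that
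$$s(q)-s(0)\le(c(q)-\tau)q-\kappa q^2\qquad\text{for }q\in[-1,2].\tag{14}$$
On $[-q_0,2]$ we have $s'=c-\tau$ and $s''\ge2\kappa$, which gives (14) there. For $q<-q_0$ we have $c(q)=0$ and $s(q)=s(-q_0)$. Since $z\mapsto\tau z-\kappa z^2$ increases on $[0,1]$,
$$s(q)-s(0)\le\tau q_0-\kappa q_0^2\le\tau|q|-\kappa q^2.$$
This proves (14).

Averaging over $x$ gives $R_t(C_t)-R_t(g_t)\le e_tq_t-\kappa q_t^2$. Now (12) and (1), for the expert that proposes $0$, yield
$$\mathbb E\sum_t[R_t(C_t)-R_t(g_t)]\le\frac{8\log2}\kappa.$$
Adding Theorem 1 gives $\mathsf{regret}_T^{\sf eff}\le12\log2/\kappa\le9/\kappa$. ∎

For Corollary 1, apply Theorem 1 to $\ell=(a-y)^2/4$ with $\kappa=1/2$. The excess squared error is at most $32\log2<23$. Then apply Lemma 2 and Section B.3 to the pairs $(g_t,g_t)$, followed by Cauchy–Schwarz. Neither uses a density lower bound. ∎

## C Proof of Theorem 3

We put a prior on instances and bound the average regret.

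### C.1 A bound that holds for every procedure

Let the feature and the learner be constant. Let $Y$ be $\mathcal N(0,\sigma^2)$ or $\mathcal N(0,(1+\epsilon)^2\sigma^2)$, where $\epsilon\le1$ and $\sigma$ is small enough for Assumption 1. Both laws satisfy Assumption 2 for large $L$.

For any interval, the absolute coverage gaps under the two laws sum to at least $c\epsilon$. To see this, we may assume that the first gap is at most $\frac12\min\{\alpha,\frac12-\alpha\}$. Then the interval contains $0$, and its heavier tail has mass between $\alpha/4$ and a constant below $1/2$. Inflating the scale raises that tail by at least $c\epsilon$ and does not lower the other.

Split time into $J\le T$ nearly equal blocks, and choose one of the two laws by a fair coin in each. Take $\epsilon=c'\sqrt{J/T}$ with $c'$ small. The KL divergence within a block is at most $1/2$. By Pinsker's inequality and Le Cam's two-point bound, each round has expected gap at least $c\epsilon$. So the regret is at least $c\sqrt{JT}$.

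There are at most $J-1$ changes, and the total drift is at most $(J-1)\sqrt{J/T}$. Choosing $J=N+1$ or $J=\max\{1,\lfloor V^{2/3}T^{1/3}\rfloor\}$ gives the lower bounds
$$c\sqrt{(N+1)T}\qquad\text{and}\qquad c\big(\sqrt T+V^{1/3}T^{2/3}\big).$$

This settles $\beta=\infty$. For $\beta<\infty$, it remains to prove the change-point bound when $n=T/(N+1)$ exceeds a constant. The case $N=0$ then supplies the missing term for smooth drift.

### C.2 The cost of following the learner

**Step 1: construction.** Fix the following objects.

- A distribution function $F_0$ with $F_0(-\frac12)=\alpha/2$ and $F_0(\frac12)=1-\alpha/2$. Its density $p_0$ is smooth with bounded derivatives, is positive on $[-3,3]$, and equals a constant $s$ on $[\frac14,\frac34]$.
- A smooth function $\omega$ supported in $(0,1)$ and equal to $1$ on $[\frac14,\frac34]$.
- A smooth odd function $\phi$ supported in $[-2,2]$, with $|\phi|\le1$ and $\phi=1$ on $[\frac12,\frac32]$.

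Take $\kappa\le\frac12\min_{[-3,3]}p_0$. Choose a small $c_1\le1/16$, then a small $c_0$, and assume that $n$ is large in terms of both. Set
$$\Delta=n^{-\frac1{2\beta+4}},\qquad\epsilon=c_0\Delta^{\beta+3/2},\qquad J=\Big\lfloor\frac{c_1^2}{200\Delta^2}\Big\rfloor,\qquad\Sigma^\star=\lceil\Delta^{-1/2}\rceil.$$
Split time into $N+1$ nearly equal segments, and each segment into $J$ nearly equal stages. A stage has at most $Cn\Delta^2$ rounds. Features are uniform on $\{1,\dots,T^4\}$.

Independently for each segment, draw independent fair signs $b_k$ and $\xi_k(x)$ for all $k\le J$ and all $x$. Suppressing $x$, define a stopped walk and its accumulated amplitudes by $v_0=\frac12$ and
$$v_k=v_{k-1}+\Delta\xi_k\mathbf 1\{|v_{k-1}-\tfrac12|<c_1\},\qquad
\Sigma_k(z)=\sum_{j\le k}a_jb_j\xi_j\mathbf 1\{v_{j-1}=z\}.$$
Here $a_k=1$ if $|v_{k-1}-\frac12|<c_1$ and $|\Sigma_{k-1}(v_{k-1})|<\Sigma^\star$, and $a_k=0$ otherwise. Put
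$$F_k(y\mid x)=F_0(y)-s\big(v_k-\tfrac12\big)\omega(y)+\epsilon\sum_{j\le k}a_jb_j\xi_j\,\phi\Big(\frac{y-v_{j-1}}\Delta\Big).\tag{15}$$
Throughout the segment, the data are i.i.d. with conditional distribution function $F_J$.

In stage $k$, the learner outputs $(-\frac12,v_k(x))$ at features not yet observed, and $(-\frac12,\frac12)$ at the others.

**Step 2: properties of the construction.** Group the last sum in (15) by sites $z\in\frac12+\Delta\mathbb Z$. Each amplitude is at most $\Sigma^\star$, and at most five sites contribute at any $y$. So the sum, including the factor $\epsilon$, is at most $10c_0\Delta^{\beta+1}$ in absolute value, and its $i$-th derivative is at most $C_ic_0\Delta^{\beta+1-i}$. It is supported in $[\frac14,\frac34]$.

For small $c_1$ and $c_0$, every $F_k$ therefore has a density at least $p_0/2$. Interpolating between consecutive derivative bounds gives Assumption 2, and Assumption 1 holds too. Moreover,
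$$F_k(-\tfrac12\mid x)=\tfrac\alpha2,\qquad\big|F_k(v_k\mid x)-(1-\tfrac\alpha2)\big|\le10c_0\Delta.\tag{16}$$
The increment $F_j-F_{j-1}$ is $\xi_j$ times a function of $b$ and $\xi_1,\dots,\xi_{j-1}$. Thus
$$\mathbb E[F_J(\cdot\mid x)\mid b,\xi_1(x),\dots,\xi_k(x)]=F_k(\cdot\mid x).\tag{17}$$

We next bound $\mathbb P(a_k=0)$. By Chebyshev's inequality, the walk has stopped with probability at most $J\Delta^2/c_1^2\le0.005$. Given all the $\xi$'s, the amplitude $\Sigma_{k-1}(v_{k-1})$ is a martingale sum in the $b$'s. Its second moment is at most the number of earlier visits to $v_{k-1}$. For a simple random walk, this number has mean at most $\sum_{i\le J}i^{-1/2}\le2\sqrt J$. Hence
$$\mathbb P(a_k=0)\le0.005+2\sqrt J/(\Sigma^\star)^2\le0.014.\tag{18}$$

**Step 3: the information available.** Let $\mathcal D$ be the event that $X_1,\dots,X_T$ are distinct. It has probability at least $1-T^{-2}$ and is independent of the signs. We condition on $\mathcal D$ from now on. Call $x$ *fresh* if it is not among $X_1,\dots,X_T$.

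Fix a round $t$ in stage $k$. Let $\mathcal G_t$ be generated by:

- the seed, all the features, and $Y_1,\dots,Y_{t-1}$;
- all signs of earlier segments, and $b_1,\dots,b_{k-1}$;
- the signs $\xi_j(x)$ with $j\le k$, except when $x$ was observed in a stage before $j$ of this segment.

The snapshots $f_1,\dots,f_t$ are $\mathcal G_t$-measurable, and so is $C_t$.

By (17), given the features, the revealed signs and $b_k$, the earlier responses of the segment are independent. A response from stage $j$ has distribution function $F_j$. So only responses from stage $k$ carry information about $b_k$. Each contributes at most $C\epsilon^2/\Delta$ to the KL divergence between $b_k=1$ and $b_k=-1$. The total is at most
$$Cn\Delta^2\cdot\epsilon^2/\Delta=Cc_0^2\le\tfrac12.$$
With $\pi_t=\mathbb P(b_k=1\mid\mathcal G_t)$, Pinsker's inequality gives
$$\mathbb E\min\{\pi_t,1-\pi_t\}\ge\tfrac14.\tag{19}$$
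For fresh $x$, we also have $\mathbb E[F_J(\cdot\mid x)\mid\mathcal G_t,b_k]=F_k(\cdot\mid x)$.

**Step 4: efficiency forces the endpoints.** Write $C_t(x)=[l(x),u(x)]$. For fresh $x$, the excess score over the snapshot has conditional mean
$$\int_{-1/2}^{l}\big(F_k-\tfrac\alpha2\big)+\int_{v_k}^{u}\big(F_k-1+\tfrac\alpha2\big)$$
given $\mathcal G_t$ and $b_k$. Let $d=\max\{|l+\frac12|,|u-v_k|\}$. By (16) and the density lower bound, this mean is at least
$$\tfrac\kappa4\min\{d^2,1\}-200c_0^2\Delta^2/\kappa.$$
At every $x$, the excess expected score is at least $-C$, because the optimal endpoints lie in $[-1,1]$. So non-fresh features and the event $\mathcal D^c$ change the total by at most a constant in the unfavorable direction.

Let $\mathrm{far}_t$ be the fraction of features that are fresh and have $d>\Delta/2$. Since $\sqrt T\le T\Delta^2$, the efficiency hypothesis implies
$$\frac{\kappa\Delta^2}{16}\sum_t\mathbb E\,\mathrm{far}_t\le2cT\Delta^2+\frac{200c_0^2}\kappa T\Delta^2+C.$$
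For small $c$ and $c_0$ and large $n$, we obtain $\frac1T\sum_t\mathbb E\,\mathrm{far}_t\le0.02$.

Call $x$ *good* if it is fresh, $a_k(x)=1$ and $d\le\Delta/2$. Let $\mathrm{bad}_t$ be the fraction of features that are not good. With (18),
$$\frac1T\sum_t\mathbb E\,\mathrm{bad}_t\le\frac1{24}.\tag{20}$$

**Step 5: the coverage is uncertain.** By (15),
$$\mathbb E\big[P_t(Y\in C_t(X))\mid\mathcal G_t,b_k\big]=\bar c_t+\epsilon b_k\Gamma_t+O(T^{-3}),$$
where $\bar c_t$ is $\mathcal G_t$-measurable, as is
$$\Gamma_t=T^{-4}\sum_{x\text{ fresh}}a_k\xi_k\Big[\phi\Big(\frac{u-v_{k-1}}\Delta\Big)-\phi\Big(\frac{l-v_{k-1}}\Delta\Big)\Big].$$
A good $x$ contributes exactly $1$ to this sum, and every other term is at least $-2$. So $\Gamma_t\ge1-3\,\mathrm{bad}_t$. By (20) and Markov's inequality, $\frac1T\sum_t\mathbb P(\Gamma_t<\frac12)\le\frac14$.

When $\Gamma_t\ge\frac12$, the two values of $\bar c_t+\epsilon b_k\Gamma_t$ differ by at least $\epsilon$. Jensen's inequality and (19) give
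$$\mathbb E\big|P_t(Y\in C_t(X))-\tau\big|\ge\epsilon\Big(\tfrac14-\tfrac12\mathbb P\big(\Gamma_t<\tfrac12\big)\Big)-O(T^{-3}).$$
Sum over $t$ and remove the conditioning on $\mathcal D$. The average coverage regret is at least
$$\frac{T\epsilon}{16}=\frac{c_0}{16}\sqrt{(N+1)T}\,\Big(\frac T{N+1}\Big)^{\frac1{4\beta+8}},$$
so some instance attains this value. ∎
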